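\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textheight=24cm,textwidth=17cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HDR}{\mathrm{HDR}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{theorem}{Theorem}

\title[State-sum HQFTs and the stable classification of 4-manifolds]{State-sum HQFTs from graded-fusion 2-categories and the stable classification of 4-manifolds}
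\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cellot attaches to a spherical fusion 2-category graded by a 2-crossed module $\sigma$ an invariant of closed 4-manifolds $W$ with a map to the 3-type $B\sigma$. We extend this invariant to a 4-dimensional homotopy quantum field theory, over any commutative ring, and describe the state spaces by commuting projectors. We then measure its strength. It depends only on the stable diffeomorphism class over $B\sigma$, and it is a homeomorphism invariant. Conversely, when the homotopy fiber of the map is connected with finite fundamental group, the invariants of all such categories determine the stable class up to at most $|\HH_2(\pi_1W;\Z/2)|$ possibilities. They determine it exactly when $w_2$ is nonzero on a 2-sphere killed by the map.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A homotopy quantum field theory (HQFT) is a topological quantum field theory (TQFT) whose manifolds and cobordisms carry maps to a fixed space \cite{Tu}. In dimension 3, state sums in the style of Turaev and Viro \cite{TV} produce HQFTs whose target is aspherical, by work of Turaev and Virelizier \cite{TVi}, or a 2-type, by work of S\"ozer and Virelizier \cite{SV}. In dimension 4, Douglas and Reutter \cite{DR} built a state sum from a spherical fusion 2-category. Walker \cite{Wa} obtains it from a skein-theoretic TQFT, within a general framework of string diagrams.

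Cellot \cite{Ce} recently gave a graded version of the Douglas--Reutter sum. Let $\sigma$ be a 2-crossed module of groups. A \emph{$\sigma$-manifold} $(W,g)$ is a closed oriented smooth 4-manifold $W$ with a map $g\colon W\to B\sigma$, taken up to homotopy. The main theorem of \cite{Ce} says that a spherical $\sigma$-fusion 2-category $\cC$ with invertible dimensions yields a scalar invariant $\HDR_\cC(W,g)$. The extension to an HQFT and the determination of its state spaces are left open in \cite[Section 8.7]{Ce}. We first settle both points.

\begin{theorem}
The invariant $\HDR_\cC$ is the partition function of a 4-dimensional HQFT with target $B\sigma$. The state space of a triangulated 3-manifold is the common fixed module of explicit commuting projectors, one for each vertex.
\end{theorem}

This is Theorem \ref{thm:hqft} of Section \ref{sec:hqft}. We then ask what the invariants can see. Call two connected $\sigma$-manifolds \emph{stably equivalent} if, for some $n$, there is an orientation-preserving diffeomorphism $W\# n(S^2\times S^2)\to W'\# n(S^2\times S^2)$ that commutes up to homotopy with the maps to $B\sigma$. Here the maps are constant on the new summands.

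\begin{theorem}[Stable Invariance Theorem]
The invariant $\HDR_\cC$ takes the same value on stably equivalent $\sigma$-manifolds. It is also invariant under orientation-preserving homeomorphisms that commute up to homotopy with the maps to $B\sigma$.
\end{theorem}

This is Theorem \ref{thm:stable} of Section \ref{sec:stable}. Reutter \cite{Re} proved stable invariance for semisimple TQFTs, and expected the Douglas--Reutter invariants to be covered by his result. We supply the missing semisimplicity, by an argument that uses only the Pachner identities and works in every characteristic. The unoriented situation is different; see \cite{RS,Ho}.

Our last result is a converse. Call a connected $\sigma$-manifold $(W,g)$ \emph{admissible} if the homotopy fiber of $g$ is connected with finite fundamental group. This holds, for example, when $\pi_1W$ and $\pi_2B\sigma$ are finite and $g$ is onto on $\pi_1$. It also holds for the classifying map $W\to K(\pi_1W,1)$, whatever the group. Call $g$ \emph{odd} if $w_2(W)$ is nonzero on the kernel of $\pi_2W\to\pi_2B\sigma$, and \emph{even} otherwise. Call two $\sigma$-manifolds \emph{indistinguishable} if their invariants $\HDR_\cC$ agree for all $\cC$ over $\C$. (We omit one axiom of \cite{Ce} that the state sum does not use; see Section \ref{ss:input}.)

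\begin{theorem}[Detection Theorem]
Let $(W,g)$ and $(W',g')$ be admissible. If $g$ is odd, or if $\HH_2(\pi_1W;\Z/2)=0$, then they are indistinguishable if and only if they are stably equivalent. In general, the admissible $\sigma$-manifolds indistinguishable from $(W,g)$ form at most $|\HH_2(\pi_1W;\Z/2)|$ stable equivalence classes.
\end{theorem}

This is part of Theorem \ref{thm:detect} of Section \ref{sec:detect}. The closest earlier work is that of Reutter and Schommer-Pries \cite{RS}. For a large class of tangential structures, and under a similar finiteness condition, they show that semisimple field theories detect exactly the stable diffeomorphism class. They use finite path integrals over tangential structures, which are not presented as state sums of fusion 2-categories. We borrow their strategy of combining Lov\'asz's counting argument \cite{Lo} with Kreck's modified surgery \cite{Kr}. What we add is that enough path integrals are state sums $\HDR_\cC$, and that these recover the spin-bordism data up to the stated ambiguity. We do not decide whether other categories remove that ambiguity; see Section \ref{ss:limit}.

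Section \ref{sec:local} sets up colorings and recalls the local identity that we take from \cite{Ce}. Section \ref{sec:hqft} constructs the HQFT, and Section \ref{sec:stable} proves stable invariance. Section \ref{sec:bordism} translates stable equivalence into bordism and treats homeomorphisms. Section \ref{sec:detect} constructs the categories needed for the Detection Theorem, which is proved in Section \ref{sec:proof}.

We fix a nonzero commutative ring $\kk$ and a 2-crossed module of groups $\sigma=(L\xrightarrow{\delta}E\xrightarrow{\partial}H,\ \omega)$, with the conventions of \cite{Ce}.

\section{Colorings and local identities}\label{sec:local}

\noindent We restate the state sum of \cite{Ce} for ordered triangulations, where colorings become simplicial maps.

\subsection{The nerve}\label{ss:nerve}
An $n$-simplex of the \emph{nerve} $N\sigma$ is a family $h_{ij}\in H$, $e_{ijk}\in E$, $l_{ijkl}\in L$, indexed by the increasing tuples in $\{0,\dots,n\}$. On each face, with its vertices renumbered in order, the family must satisfy
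\begin{gather}
\partial(e_{012})\,h_{01}h_{12}=h_{02},\qquad \delta(l_{0123})\,e_{023}e_{012}=e_{013}\,{}^{h_{01}}e_{123},\notag\\
l_{0124}\,\big(e_{024}\triangleright\omega(e_{012},{}^{h_{01}h_{12}}e_{234})\big)\,l_{0234}
=\big(e_{014}\triangleright{}^{h_{01}}l_{1234}\big)\,l_{0134}\,\big(e_{034}\triangleright l_{0123}\big).\label{eq:pent}
\end{gather}
Up to conventions, $N\sigma$ is the classifying complex of the simplicial group that Conduch\'e attaches to $\sigma$. We use the following standard properties \cite{Co,CG,Ju}. The nerve is a reduced Kan complex with the homotopy groups of $\sigma$. A degreewise surjective morphism induces a Kan fibration whose fiber is the nerve of the kernel. Finally, $N$ induces the equivalence between the homotopy categories of 2-crossed modules and of pointed connected 3-types.

An \emph{ordered complex} is a finite simplicial complex $K$ with a linear order on its vertices. Only the orders induced on the simplices will matter. Take the least vertex of each triangle as its distinguished vertex. The equations above are then the triangle, tetrahedron and 4-simplex identities of \cite[Sections 3.7 and 11]{Ce}, so a $\sigma$-coloring of $K$ is a simplicial map $\phi\colon K\to N\sigma$. Realizing the tautological coloring of $N\sigma$ gives a map $|N\sigma|\to B\sigma$ that is bijective on homotopy groups. We therefore take
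$$X=|N\sigma|$$
as our model of $B\sigma$. The geometric realization of $\phi$ is then $|\phi|$.

Since $N\sigma$ is a Kan complex, the weak equivalence $N\sigma\hookrightarrow\operatorname{Sing}(X)$ has a simplicial retraction $c$, which we fix. A continuous map $g\colon|K|\to X$ now colors $K$: apply $c$ to the restriction of $g$ to each simplex. The realization of this coloring is homotopic to $g$.

\subsection{The categorical input}\label{ss:input}
Let $\cC$ be a spherical $\sigma$-fusion 2-category over $\kk$ with invertible dimensions \cite[Sections 5.6 and 6.3]{Ce}. One axiom in \cite[Section 5.5]{Ce} reads:
\begin{equation}\label{eq:axiom}
\cC^1_e(\mathbf 1,\mathbf 1)\neq0\quad\text{for all }e\in\Ker(\partial).
\end{equation}
It serves only to describe endomorphism categories in \cite[Section 5.6]{Ce}, and plays no part in \cite[Sections 6--10]{Ce}. We do not impose it.

Fix representatives of the homogeneous simple objects of $\cC^1$ up to $(1,1)$-equivalence, and of its simple 1-morphisms up to isomorphism. Since we only label simplices in their given order, we need no compatibility with duals. Other representatives change the tensors below by isomorphisms, as in \cite[Section 10.1]{Ce}.

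A \emph{state} $\Gamma$ of a colored ordered complex assigns to each edge a representative $a_{ij}$ of degree $h_{ij}$, and to each triangle a representative $b_{ijk}\colon a_{ij}\otimes a_{jk}\to a_{ik}$ of degree $e_{ijk}$. There are finitely many states. A state gives the vertices, edges and triangles the \emph{weights}
$$\wt(i)=\dim({}_1\cC^1_1)^{-1},\qquad \wt(ij)=\mathrm d(a_{ij})^{-1},\qquad \wt(ijk)=\dim(b_{ijk}),$$
where $\mathrm d$ is the weighted dimension of \cite[Section 6.2]{Ce}. It gives a tetrahedron $\tau=(0123)$ the module
$$V^+(\Gamma,\tau)=\Hom^{l_{0123}}_\cC\big(b_{023}\circ(b_{012}\otimes a_{23}),\ b_{013}\circ(a_{01}\otimes b_{123})\big),$$
and the module $V^-(\Gamma,\tau)$ of 2-morphisms of inverse degree in the opposite direction. These are free of finite rank, and dual under the trace pairing.

\subsection{State sums with boundary}
For a colored ordered closed oriented 3-manifold $T$, set
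\begin{equation}\label{eq:V}
\cV(T)=\bigoplus_\Gamma\bigotimes_{\tau}V^{-\varepsilon(\tau)}(\Gamma,\tau),
\end{equation}
where $\varepsilon(\tau)=+$ if the order of $\tau$ induces the orientation of $T$, and $\varepsilon(\tau)=-$ otherwise. Thus $\cV(-T)$ is dual to $\cV(T)$.

The \emph{10j-symbol} $z(\Gamma,\kappa)$ of an oriented ordered 4-simplex $\kappa$ takes a 2-morphism for each of its five tetrahedra, composes them with an interchanger around the pentagon, and returns the trace \cite[Section 7.6]{Ce}. By duality it is an element of the $\Gamma$-summand of $\cV(\partial\kappa)$. For a colored ordered compact oriented combinatorial 4-manifold $K$, set
$$\langle K\rangle=\sum_\Gamma\Big(\prod_{s}\wt(s)\Big)\operatorname{contr}\Big(\bigotimes_\kappa z(\Gamma,\kappa)\Big)\ \in\ \cV(\partial K).$$
Here $s$ runs over the simplices of dimension at most 2 that are \emph{interior}, that is, not contained in $\partial K$, and $\operatorname{contr}$ contracts along the interior tetrahedra. We write $\langle K,g\rangle$ when the coloring comes from a map $g$. If $K$ triangulates a closed manifold $W$, then $\langle K,g\rangle=\HDR_\cC(W,g)$.

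The definition is local: if a 4-dimensional submanifold of $K$ is replaced by another with the same boundary and the same bracket, then $\langle K\rangle$ is unchanged.

\subsection{The local identity}
We use the following result of \cite[Sections 10.2 and 10.4]{Ce}, which is the graded form of \cite[Sections 4.2 and 4.3]{DR}. We do not use the Colored Pachner Theorem of \cite{Ce}.

\begin{lem}[\cite{Ce}]\label{lem:P}
Split the facets of a colored ordered 5-simplex into two nonempty families, with unions $I$ and $J$, oriented so that $\partial I=\partial J$. Then $\langle I\rangle=\langle J\rangle$.
\end{lem}

\section{The homotopy quantum field theory}\label{sec:hqft}

\noindent Let $\mathrm{Cob}_4(X)$ be the following symmetric monoidal category. Its objects are closed oriented piecewise-linear (PL) 3-manifolds with a map to $X$. Its morphisms are compact oriented PL cobordisms with a map to $X$, up to PL homeomorphism and homotopy, both relative to the boundary. An \emph{HQFT} is a symmetric monoidal functor from $\mathrm{Cob}_4(X)$ to finitely generated projective $\kk$-modules. It restricts to smooth cobordisms, and to the pointed manifolds of \cite{Tu}.

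\begin{thm}\label{thm:hqft}
There is an HQFT $Z_\cC$ whose value on every $\sigma$-manifold $(W,g)$ is $\HDR_\cC(W,g)$. If $T$ is an ordered triangulation of a closed oriented 3-manifold $M$, colored by $g\colon M\to X$, then the operators $P_v$ of Section \ref{ss:states} are commuting projectors of $\cV(T)$, and
$$Z_\cC(M,g)\cong\{x\in\cV(T)\mid P_vx=x\text{ for every vertex $v$ of }T\}.$$
\end{thm}

\subsection{Stellar moves}
We write $*$ for the join. The empty complex counts as a sphere of dimension $-1$.

\begin{lem}\label{lem:star}
Let $v$ be a vertex, $s$ a nonempty simplex, and $\Lambda$ a combinatorial sphere of dimension $3-\dim s$. For every order on $v*s*\Lambda$ and every map $g\colon|v*s*\Lambda|\to X$,
$$\langle s*\Lambda,g\rangle=\langle v*\partial s*\Lambda,g\rangle.$$
\end{lem}

\begin{proof}
Suppose first that $\Lambda$ has a shelling $\lambda_1,\dots,\lambda_r$. As in the proof of Pachner's theorem \cite{Pa,Li}, attach the 5-simplices $v*s*\lambda_i$ to $s*\Lambda$ one after another. The $i$-th is attached along $s*\lambda_i$ and along the facets $v*s*\mu$, where $\mu$ is a facet of $\lambda_i$ lying in an earlier $\lambda_j$. Each attachment is thus a Pachner move, and the last one yields $v*\partial s*\Lambda$. Since $g$ colors all these 5-simplices, Lemma \ref{lem:P} applies at each step. This covers all spheres of dimension at most 2, as well as $\partial\Delta^4$.

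It remains to treat the case where $s$ is a vertex and $\Lambda$ is any 3-sphere. By Pachner's theorem, it suffices to deduce the claim for $\Lambda$ from the claim for a sphere $\Lambda'$ obtained from $\Lambda$ by one Pachner move. Let $\kappa$ be the 4-simplex attached to $\Lambda$ in this move. Extend the order and the map $g$ to $v*s*(\Lambda\cup\kappa)$; the map extends because $v*s*\Lambda$ is contractible. The 5-simplex $s*\kappa$ gives a Pachner move from $s*\Lambda$ to $(s*\Lambda')\cup\kappa$, and likewise with $v$ in place of $s$. Hence
$$\langle s*\Lambda\rangle=\langle(s*\Lambda')\cup\kappa\rangle=\langle(v*\Lambda')\cup\kappa\rangle=\langle v*\Lambda\rangle,$$
as required.
\end{proof}

\subsection{Relative invariance}
A subcomplex is \emph{full} if it contains every simplex whose vertices it contains.

\begin{lem}\label{lem:inv}
Let $K$ and $K'$ be ordered triangulations of a compact oriented PL 4-manifold $W$ that agree on $\partial W$. If $g,g'\colon W\to X$ are homotopic relative to $\partial W$, then $\langle K,g\rangle=\langle K',g'\rangle$.
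\end{lem}

\begin{proof}
\emph{Step 1: subdivision.} Perform a stellar subdivision of $K$ at an interior simplex $s$, and put the new vertex $v$ last in the order. Map $v*s*\Lk(s)$ linearly on each simplex onto $s*\Lk(s)$, sending $v$ to the subdivision point, and compose with $g$. Lemma \ref{lem:star} shows that $\langle K,g\rangle$ is unchanged.

\emph{Step 2: homotopies and orders.} Suppose that $K$ and $K'$ differ only in their orders. Subdivide the interior simplices of positive dimension, in order of decreasing dimension. By Step 1 we may thus assume that $\partial K$ is full.

Let $x_1,\dots,x_n$ be the interior vertices. For $i=1,\dots,n$, attach the cone with a new apex $x_i'$ over the current closed star of $x_i$, and put $x_i'$ last in the order. This replaces $x_i$ by $x_i'$ in the current triangulation. We obtain a complex $K^+$ containing two copies of $K$ that meet in $\partial K$, and a simplicial projection $\pi\colon K^+\to K$ with $\pi(x_i')=x_i$.

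On $|K^+|\setminus|\partial K|$, let $t$ be the sum of the barycentric coordinates at the $x_i'$, divided by the sum of those at all the $x_i$ and $x_i'$. The denominator is positive by fullness. Let $G\colon W\times[0,1]\to X$ be the given homotopy. As $G$ is stationary on $\partial W$, the map $G(\pi,t)$ extends continuously to $|K^+|$. It equals $g$ on the first copy of $K$ and $g'$ on the second.

Applying Lemma \ref{lem:star} $n$ times gives $\langle K,g\rangle=\langle K^\circ,g'\rangle$, where $K^\circ$ is ordered with the boundary vertices first, followed by $x_1,\dots,x_n$. The constant homotopy gives $\langle K',g'\rangle=\langle K^\circ,g'\rangle$ in the same way.

\emph{Step 3: triangulations.} The relative Alexander theorem \cite[Theorem 3.2.B]{TV} says that two PL triangulations that agree on $\partial W$ are related, up to isotopy relative to $\partial W$, by stellar subdivisions at interior simplices and their inverses. Step 1 handles the subdivisions. Step 2 handles the isotopies and the orders.
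\end{proof}

\subsection{The functor}
We now follow the classical construction of \cite{TV}. Let $(W,g)$ be a cobordism, and let $T_0$ and $T_1$ be ordered triangulations of its ends. Extend them to an ordered triangulation $K$ of $W$ with full boundary. View $\langle K,g\rangle$ as a linear map $\cV(T_0)\to\cV(T_1)$, and multiply each summand of the target by the product of the weights of the simplices of $T_1$. By Lemma \ref{lem:inv}, the resulting map $Z(W;T_0,T_1)$ depends only on $T_0$, $T_1$ and the morphism represented by $(W,g)$.

When two cobordisms are glued along $T_1$, the simplices of $T_1$ become interior. Their weights have been counted exactly once, so
\begin{equation}\label{eq:glue}
Z(W'\circ W;T_0,T_2)=Z(W';T_1,T_2)\,Z(W;T_0,T_1).
\end{equation}
For an object $(M,g)$, let $P(T,T')$ be the map given by the identity cobordism. By \eqref{eq:glue}, each $P(T,T)$ is a projector, and the maps $P(T,T')$ form a transitive system of isomorphisms between the images of these projectors. Define $Z_\cC(M,g)$ to be the limit of this system. It is a direct summand of $\cV(T)$, hence finitely generated and projective.

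Again by \eqref{eq:glue}, the maps $Z(W;T_0,T_1)$ are compatible with the $P(T,T')$. They therefore induce maps between the limits that respect composition and identities. Disjoint unions go to tensor products, compatibly with the symmetry, because this holds for states, weights and 10j-symbols. On a closed manifold we recover $\HDR_\cC$.

\subsection{The state spaces}\label{ss:states}
Let $v$ be a vertex of $T$. The \emph{tent} over $v$ is the 4-ball $[v,v']*\Lk(v)$, where $v'$ is a new vertex placed immediately after $v$. We color it through the collapse $v'\mapsto v$. Attaching it to $T$ replaces $T$ by an identical copy in which $v$ is renamed $v'$.

Define $P_v\colon\cV(T)\to\cV(T)$ as follows. Contract the input with the 10j-symbols of the simplices $[v,v']*t$, where $t$ runs over the triangles of $\Lk(v)$. Then multiply by the weights of the simplices containing $v'$, and sum over their labels. These operators are analogues of the plaquette operators of Levin--Wen and Walker--Wang \cite{LW,WW}.

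Two successive tents over $v$ form a ball with the same boundary as one tent. The maps from both balls to $X$ factor through the contractible star of $v$. So Lemma \ref{lem:inv} gives $P_v^2=P_v$.

If $u$ and $v$ are not adjacent, then $P_uP_v$ and $P_vP_u$ are the same sum. If they are adjacent, the two sums involve the same 4-simplices except over the star of the edge $uv$. There we find two triangulations of the ball $([u,v]\times[0,1])*\Lk(uv)$, one for each diagonal of the square. They have the same boundary, and their maps factor through the contractible star of $uv$. Hence $P_uP_v=P_vP_u$ by Lemma \ref{lem:inv}.

Attaching a tent over every vertex in turn triangulates $M\times[0,1]$, with the coloring given by $g\circ\mathrm{pr}_M$. Thus $P(T,T)=\prod_vP_v$. The image of this product is the common fixed module of the $P_v$, and Theorem \ref{thm:hqft} is proved.\qed

\section{Stable invariance}\label{sec:stable}

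\noindent This section proves the first half of the next theorem. The second half follows from the first and Lemma \ref{lem:homeo}.

\begin{thm}[Stable Invariance Theorem]\label{thm:stable}
Let $(W,g)$ and $(W',g')$ be connected $\sigma$-manifolds. If they are stably equivalent, then $\HDR_\cC(W,g)=\HDR_\cC(W',g')$. The same equality holds if there is an orientation-preserving homeomorphism $\varphi\colon W\to W'$ with $g'\varphi\simeq g$.
\end{thm}

\subsection{Semisimplicity}
Let $Z_0$ be the TQFT obtained by restricting $Z_\cC$ to the maps that are constant at the vertex of $X$. Let $\kk\to\mathbb F$ be a homomorphism to a field. The modules, weights and 10j-symbols still satisfy Lemma \ref{lem:P} after extension of scalars. So Section \ref{sec:hqft} applies to them, and it produces the TQFT $Z_{\mathbb F}=Z_0\otimes\mathbb F$.

Let $2\leqslant m\leqslant4$, and let $N$ be a closed oriented $(4-m)$-manifold. Then $R=Z_{\mathbb F}(N\times S^{m-1})$ is a commutative Frobenius algebra. Its product is given by $N$ times an $m$-ball with two holes, and its Frobenius form $\epsilon$ by $N\times D^m$. We prove the next lemma by writing $\epsilon$ as a trace, as happens for 2-dimensional state sums \cite{FHK}.

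\begin{lem}\label{lem:ss}
The algebra $R$ is semisimple.
\end{lem}

\begin{proof}
Choose an ordered triangulation $Q$ of $N\times D^{m-1}$ in which $\partial Q$ is full and has its vertices first. The double of $Q$ triangulates $N\times S^{m-1}$. Let $A$ be an ordered triangulation of $N$ times an $m$-ball with one hole, whose outer boundary is this double, is full, and has its vertices first. These conditions ensure that the gluings below are ordered simplicial complexes.

For a state $\Sigma$ of $\partial Q$, define $\cV(Q,\Sigma)$ by formula \eqref{eq:V}, summing over the states of $Q$ that extend $\Sigma$. Given $x\in R$, contract $\langle A\rangle$ with $x$ along the inner boundary, and multiply by the weights of the simplices in the outgoing copy of $Q\setminus\partial Q$. This defines an endomorphism $\rho_\Sigma(x)$ of $\cV(Q,\Sigma)$ that is linear in $x$.

Two copies of $A$ glued along $Q$ triangulate $N$ times a ball with two holes. So does the composite of $A$ with the product cobordism. By Lemma \ref{lem:inv},
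$$\rho_\Sigma(x)\rho_\Sigma(y)=\rho_\Sigma(xy).$$
Three copies of $A$ glued cyclically around $\partial Q$ triangulate $N$ times an $m$-sphere with three holes. Insert $x$, $y$ and $1$ in the holes. If $\wt(\Sigma)$ denotes the product of the weights of the simplices of $\partial Q$, then the state sum reads
$$\epsilon(xy)=\sum_\Sigma\wt(\Sigma)\operatorname{tr}\big(\rho_\Sigma(x)\rho_\Sigma(y)\rho_\Sigma(1)\big)=\sum_\Sigma\wt(\Sigma)\operatorname{tr}\rho_\Sigma(xy).$$
If $x$ is nilpotent, so is every $\rho_\Sigma(xy)$. Then $\epsilon(xy)=0$ for all $y$, and $x=0$. A reduced finite-dimensional commutative algebra is semisimple.
\end{proof}

\subsection{Cancelling the stabilization}
We use the following result of Reutter \cite[Sections 2 and 3]{Re}. Let $Z$ be an oriented 4-dimensional TQFT over an algebraically closed field. Suppose that the algebras $Z(S^3)$ and $Z(S^1\times S^2)$, with the products above for $m=4$ and $m=3$, are semisimple. Then $Z$ is a finite direct sum of TQFTs $Z_i$ with $\dim Z_i(S^3)=1$ and $Z_i(S^2\times S^2)\neq0$.

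Let $\theta\in Z_0(S^3)$ be the vector of $S^2\times S^2$ minus a ball. Let $\mathbb F$ be the algebraic closure of the residue field of $\kk$ at a maximal ideal. By Lemma \ref{lem:ss}, Reutter's result applies to $Z_{\mathbb F}$. It shows that $\theta$ is nonzero in each factor of $Z_{\mathbb F}(S^3)$, hence is a unit of that algebra. The finitely generated $\kk$-module $Z_0(S^3)/(\theta)$ therefore vanishes modulo every maximal ideal, so it is zero. Thus $\theta$ is a unit of $Z_0(S^3)$. Its inverse is integral over $\kk$, so $\theta^{-1}\in\kk[\theta]$. Consequently
$$1\in\theta^n\,\kk[\theta]\quad\text{for all }n\geqslant0.$$

Make $g$ constant on a ball of $W$. The complement of this ball defines a linear form $\lambda$ on $Z_0(S^3)$, and $\lambda(\theta^j)$ is the invariant of the $j$-fold stabilization of $(W,g)$. Define $\lambda'$ from $(W',g')$ in the same way. If the two $\sigma$-manifolds are stably equivalent, then $\lambda$ and $\lambda'$ agree on $\theta^n\kk[\theta]$ for some $n$. Hence $\lambda(1)=\lambda'(1)$, which is the first half of Theorem \ref{thm:stable}.\qed

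\section{Stable equivalence and bordism}\label{sec:bordism}

\noindent We adapt the methods of Kreck \cite{Kr} and Teichner \cite{Te1,Te2} to manifolds over $X$. A map of connected spaces is \emph{2-connected} if it is bijective on $\pi_1$ and onto on $\pi_2$.

\subsection{The normal 1-type over $X$}\label{ss:type}
Let $(W,g)$ be a connected $\sigma$-manifold. Take the Moore--Postnikov factorization
$$W\xrightarrow{\ f\ }Y\longrightarrow X,$$
in which $f$ is 2-connected and $Y\to X$ is a fibration that is injective on $\pi_2$ and bijective on higher homotopy groups. In particular $\pi_4Y=0$, and $f$ and $g$ have the same kernel on $\pi_2$. The Serre spectral sequence of $f$ gives an exact sequence
$$0\to\HH^2(Y;\Z/2)\to\HH^2(W;\Z/2)\to\Hom(\Ker\pi_2(g),\Z/2).$$
So $g$ is even exactly when $w_2(W)=f^*w$ for some $w\in\HH^2(Y;\Z/2)$.

If $g$ is odd, set $B=BSO\times Y$. Its bordism group is $\Omega_4(B)\cong\Z\oplus\HH_4(Y)$, through the signature and the fundamental class.

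If $g$ is even, let $B$ be the homotopy fiber of $w_2+w\colon BSO\times Y\to K(\Z/2,2)$. A map $f'\colon W'\to Y$ from an oriented manifold underlies a $B$-structure if and only if $f'^*w=w_2(W')$. Such structures $\fs$ form a torsor over $\HH^1(W';\Z/2)$. The fiber of $B\to Y$ is $B\mathrm{Spin}$, which is 3-connected.

In both cases, $W$ has a $B$-structure over $f$, and the resulting map $W\to B$ is 2-connected. The next lemma is Kreck's theorem \cite[Theorem C]{Kr}. We recall a proof in order to follow the maps to $X$.

\begin{lem}\label{lem:kreck}
Let $W_0$ and $W_1$ be closed connected $B$-manifolds of dimension 4 whose maps to $B$ are 2-connected. If they are $B$-bordant and have the same Euler characteristic, then they are stably equivalent as $\sigma$-manifolds.
\end{lem}

\begin{proof}
After surgery, there is a $B$-bordism $V$ with $V\to B$ 2-connected \cite[Corollary 1]{Kr}. Both ends then induce isomorphisms on $\pi_1$. By handle trading, $V$ has only 2-handles and 3-handles. The 2-handles are attached to $W_0$ along null-homotopic circles.

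Since $\pi_2W_0\to\pi_2B$ is onto, we can choose a disk in $W_0$ bounding each circle so that its union with the core of the handle is null-homotopic in $B$. Pushing double points off the boundaries makes these disks disjoint and embedded. The resulting spheres have trivial normal bundles in $V$, as they are null-homotopic in $B$. So the lower half of $V$ is a boundary connected sum of $W_0\times[0,1]$ with copies of $S^2\times D^3$ on which the map to $X$ is null-homotopic.

The middle level of $V$, with its map to $X$, is thus a stabilization of $W_0$. By symmetry it is a stabilization of $W_1$. The Euler characteristics force the numbers of summands to agree.
\end{proof}

\subsection{The even case}\label{ss:even}
Let $g$ be even. The James spectral sequence \cite{Te2}
$$E^2_{p,q}=\HH_p(Y;\Omega_q^{\mathrm{Spin}})\Longrightarrow\Omega_{p+q}(B),\qquad \Omega^{\mathrm{Spin}}_q=\Z,\ \Z/2,\ \Z/2,\ 0,\ \Z\quad(q=0,\dots,4),$$
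is natural under pullback along maps to $Y$. It filters $\Omega_4(B)$ by the subgroups $\Phi_p$ of classes represented over the $p$-skeleton of $Y$. Such a representative has a \emph{leading term} in $E^2_{p,4-p}$. This is the cellular cycle whose coefficient on a $p$-cell is the spin bordism class of the preimage of its center. The leading term of a bordism class is defined modulo the images of the differentials.

The subgroup $\Phi_3$ is the kernel of the fundamental class $\Omega_4(B)\to\HH_4(Y)$. The signature is injective on $\Phi_1=\Phi_0$. We set
$$\Theta=\{x\in\Phi_2\mid\sign(x)=0\}.$$

\begin{lem}\label{lem:spin}
Let $\fs$ be a $B$-structure over $f'\colon W'\to Y$, and let $x\in\HH^1(W';\Z/2)$. The class $[W',\fs+x]-[W',\fs]\in\Phi_3$ has leading term $f'_*(x\cap[W'])\in\HH_3(Y;\Z/2)$.
\end{lem}

\begin{proof}
Let $M\subset W'$ be a hypersurface dual to $x$. The two structures agree outside a tubular neighborhood of $M$. Their difference is therefore represented by the double of this neighborhood, with $\fs+x$ on one half and $\fs$ on the other. This is a circle bundle over $M$, and its map to $Y$ factors through $M$ up to homotopy. With $\fs$ on both halves, the structure would extend over the disk bundle. Since $x$ is nonzero on the normal interval, the fibers carry the nonbounding spin structure. After deforming $M$ into the 3-skeleton of $Y$, we read off the leading term $f'_*[M]$.
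\end{proof}

\begin{lem}\label{lem:theta}
The group $\Theta$ is a subquotient of $\HH_2(\pi_1W;\Z/2)$.
\end{lem}

\begin{proof}
The quotient of $\HH_2(Y;\Z/2)$ by the spherical classes is $\HH_2(\pi_1W;\Z/2)$. It thus suffices to show that $x\in\Theta$ vanishes if it has a leading term represented by a map $a\colon S^2\to Y$.

Let $B_a$ be the pullback of $B$ to $S^2$. In its spectral sequence, $E^2_{2,2}=\Z/2$ survives. The image of $\Omega_4(B_a)$ also contains $\Phi_1=\Phi_0$. So $x$ comes from a class $x'\in\Omega_4(B_a)$, which has signature zero.

If $a^*w=0$, then $\Omega_4(B_a)=\Omega_4^{\mathrm{Spin}}(S^2)\cong\Z\oplus\Z/2$. The kernel of the signature is generated by the essential map $S^4\to S^2$. This class dies in $\Omega_4(B)$ because $\pi_4Y=0$.

If $a^*w\neq0$, then $\Omega_4(B_a)=\pi_4(M\mathrm{Spin}\wedge\Sigma^{-2}\C P^2)$. In this range we may replace $M\mathrm{Spin}$ by $ko$, and Wood's equivalence $ko\wedge\Sigma^{-2}\C P^2\simeq ku$ shows that the group is $\Z$. The signature is nonzero on it, hence injective, so $x'=0$.
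\end{proof}

\subsection{Homeomorphisms}
For trivial $\sigma$, the next lemma is due to Gompf \cite{Go}.

\begin{lem}\label{lem:homeo}
If $\varphi\colon W\to W'$ is an orientation-preserving homeomorphism with $g'\varphi\simeq g$, then $(W,g)$ and $(W',g')$ are stably equivalent.
\end{lem}

\begin{proof}
Set $f'=f\varphi^{-1}$. The homeomorphism preserves $w_2$, the signature, the Euler characteristic and the fundamental class. If $g$ is odd, Lemma \ref{lem:kreck} applies at once.

Suppose that $g$ is even, and define $B^{\mathrm{Top}}$ like $B$, with $BS\mathrm{Top}$ in place of $BSO$. The $B$-structures and the $B^{\mathrm{Top}}$-structures over $f'$ are in bijection, since both form torsors over $\HH^1(W';\Z/2)$. So $\varphi$ transports a $B$-structure from $W$ to $W'$. The difference $d\in\Omega_4(B)$ of the two classes then vanishes in $\pi_4$ of the Thom spectrum of $B^{\mathrm{Top}}$.

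The map $M\mathrm{Spin}\to M\mathrm{TopSpin}$ is bijective on $\pi_q$ for $q\leqslant2$. The differentials arriving at $E_{4,0}$, $E_{3,1}$ and $E_{2,2}$ involve only those rows. The comparison of the two spectral sequences is therefore injective on these three $E^\infty$-terms, and $d\in\Phi_1$. Since $\sign(d)=0$, we get $d=0$. Lemma \ref{lem:kreck} concludes.
\end{proof}

\section{Detecting stable equivalence}\label{sec:detect}

\noindent From now on $\kk=\C$, so that all dimensions are invertible. We state the Detection Theorem in full and construct the two families of categories used to prove it.

\begin{thm}[Detection Theorem]\label{thm:detect}
Let $(W,g)$ be an admissible $\sigma$-manifold, and let $\mathcal W$ be the class of admissible $\sigma$-manifolds that are indistinguishable from it.
\begin{enumerate}
\item If $g$ is odd, or if $\HH_2(\pi_1W;\Z/2)=0$, then $\mathcal W$ is the stable equivalence class of $(W,g)$.
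\item In general, $\mathcal W$ consists of at most $|\HH_2(\pi_1W;\Z/2)|$ stable equivalence classes. Its members all become stably equivalent after connected sum with one copy of $\C P^2$, mapped constantly.
\end{enumerate}
If we consider only maps that are onto on $\pi_2$, the same holds with indistinguishability tested only on categories satisfying \eqref{eq:axiom}.
\end{thm}

\subsection{Euler characteristic and signature}

\begin{lem}\label{lem:chi}
Indistinguishable $\sigma$-manifolds have the same Euler characteristic and signature.
\end{lem}

\begin{proof}
Let $\mathcal B$ be a strict modular category. Regard it as a spherical 2-category with one object, as in \cite{DR}. Consider the 2-category with set of objects $H$, whose 1-morphisms $h\to h'$ are the pairs $(e,b)$ with $\partial(e)h=h'$ and $b\in\mathcal B$, and whose 2-morphisms $(e,b)\Rightarrow(e',b')$ form the space
$$\C\{l\in L\mid\delta(l)e=e'\}\otimes\Hom_{\mathcal B}(b,b').$$
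Define all structure componentwise, from $\mathcal B$ and from the linearization $\mathcal G_\sigma$ of \cite[Section 4.17]{Ce}. Its locally additive completion is a spherical $\sigma$-fusion 2-category satisfying \eqref{eq:axiom}.

For any coloring, the states are the labelings of the triangles by simple objects of $\mathcal B$, and the weights and 10j-symbols are those of $\mathcal B$. The invariant is therefore the Crane--Yetter invariant of $W$ \cite{CKY,DR}. For the category of $SU(2)$ at level $k$, it equals
$$\dim(\mathcal B)^{\chi(W)/2}\exp\Big(\pm2\pi i\,\frac{3k}{8(k+2)}\sign(W)\Big)$$
by \cite{CKY}, with a sign fixed by convention. The modulus determines $\chi(W)$. The phases determine $\sign(W)$, because $3kn/(8(k+2))$ is an integer for all $k\geqslant1$ only when $n=0$.
\end{proof}

\subsection{Sums over lifts}
A \emph{finite fibration} is a fibration $Y\to X$ whose fiber $F$ is connected, with $\pi_1F$ and $\pi_2F$ finite and $\pi_iF=0$ for $i\geqslant3$. The space $S(g,Y)$ of lifts of $g\colon W\to X$ is then a 2-type with finitely many components and finite homotopy groups. For such a space $S$ and a function $u$ on $\pi_0S$, write
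$$\int_Su=\sum_{[x]\in\pi_0S}\frac{|\pi_2(S,x)|}{|\pi_1(S,x)|}\,u(x).$$
The integral over the total space of a fibration is the integral over the base of the integrals over the fibers \cite[Section 2.1]{RS}. The sums in the next lemma are a fiberwise form of Quinn's finite homotopy theories \cite{Qu}. For trivial $\sigma$, compare \cite{FMP}. The example in \cite[Section 8.5]{Ce} is a special case.

\begin{lem}\label{lem:lifts}
Let $Y\to X$ be a finite fibration and let $\alpha\in\HH^4(Y;\C^\times)$. There is a spherical $\sigma$-fusion 2-category $\cC$ such that, for all $(W,g)$,
$$\HDR_\cC(W,g)=\int_{f\in S(g,Y)}\langle\alpha,f_*[W]\rangle.$$
It satisfies \eqref{eq:axiom} if $\pi_2Y\to\pi_2X$ is onto.
\end{lem}

\begin{proof}
\emph{The 2-crossed modules.} The homotopy fiber $\widetilde Y$ of $\alpha\colon Y\to K(\C^\times,4)$ is a connected 3-type. Represent $\widetilde Y\to X$ by a fibration
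$$q\colon\widetilde\sigma=(\widetilde L\to\widetilde E\to\widetilde H)\longrightarrow\sigma$$
in the model structure of \cite{CG}. Then $q$ is onto $L$ and $E$. It is also onto $H$, because it is onto on $\pi_1$. Its kernel $(L_0\to E_0\to H_0)$ models the fiber of $\widetilde Y\to X$, so
$$H_0/\partial E_0\cong\pi_1F,\qquad(E_0\cap\Ker\partial)/\delta L_0\cong\pi_2F,\qquad U:=L_0\cap\Ker\delta\cong\C^\times.$$
The group $U$ is central in $\widetilde L$ and fixed by $\triangleright$, since it lies in $\Ker\delta$. It is fixed by $\widetilde H$, since $\widetilde Y\to Y$ is a principal fibration.

Let $\overline\sigma=\widetilde\sigma/U$. The map $N\widetilde\sigma\to N\overline\sigma$ has fiber $K(U,3)$, and the fiber of $N\overline\sigma\to N\sigma$ is a 2-type. By uniqueness of Moore--Postnikov factorizations, these two maps model $\widetilde Y\to Y\to X$. Lift the label of each 3-simplex of $N\overline\sigma$ to $\widetilde L$. On a 4-simplex $\kappa$, the two sides of \eqref{eq:pent} then differ by an element $u(\kappa)\in U$. This is the obstruction cocycle for a section of $N\widetilde\sigma\to N\overline\sigma$. We identify $U$ with $\C^\times$ so that $u$ represents $\alpha$.

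\emph{The category.} Start from the linearization $\mathcal G_{\widetilde\sigma}$, and replace the space of 2-morphisms $e\Rightarrow e'$ by
$$\C\{l\in\widetilde L\mid\delta(l)e=e'\}\otimes_{\C[U]}\C.$$
The compositions, the tensor product and the pivotal structure descend, because $U$ is central and fixed by both actions. Call the result $\cC$, and grade it by $\sigma$ through $q$.

Two elements of $\widetilde L$ with the same images under $q$ and $\delta$ differ by an element of $U$. So each homogeneous component of the displayed space is either zero or spanned by one isomorphism. In particular, the elements of $\widetilde E$ and $\widetilde H$ are simple in $\cC^1$. The units and counits are identities, so both traces of the identity of a simple 1-morphism equal 1. Thus $\cC$ is spherical, and all simple objects and 1-morphisms have dimension 1. The required $l$-direct sums and $(l,e)$-direct sums are obtained by multiplying by lifts of $l$ and $e$, which exist since $q$ is onto.

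The $(1,1)$-equivalence classes of objects of degree $h$ are the lifts of $h$ modulo $\partial E_0$. There are $|\pi_1F|$ of them, and distinct classes are disconnected in $\cC^1_1$. The isomorphism classes of simple 1-morphisms of degree $e$ between two given objects are the lifts of $e$ with the prescribed boundary, modulo $\delta L_0$. There are $|\pi_2F|$ of them if there are any. Hence $\cC$ is a spherical $\sigma$-fusion 2-category, with weights
$$\wt(i)=|\pi_2F|/|\pi_1F|,\qquad\wt(ij)=|\pi_2F|^{-1},\qquad\wt(ijk)=1.$$
If $q$ is onto on $\pi_2$, then it is onto $\Ker\partial$, which gives \eqref{eq:axiom}.

\emph{The state sum.} Let $\phi\colon K\to N\sigma$ represent $(W,g)$, where $K$ has $n_0$ vertices and $n_1$ edges. A state contributes only if all its modules $V^\pm$ are nonzero. It is then the same thing as a lift $f\colon K\to N\overline\sigma$ of $\phi$ that is \emph{normalized}, meaning that its edge and triangle labels are the chosen representatives. Use the chosen elements of $\widetilde L$ and their inverses as dual bases of the $V^\pm$. In these bases the 10j-symbol of $\kappa$ is $u(f(\kappa))^{\pm1}$, according to the orientation of $\kappa$. Therefore
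\begin{equation}\label{eq:norm}
\HDR_\cC(W,g)=\Big(\frac{|\pi_2F|}{|\pi_1F|}\Big)^{n_0}|\pi_2F|^{-n_1}\sum_{f\text{ normalized}}\langle\alpha,f_*[W]\rangle.
\end{equation}

Let $S_j$ be the space of lifts of $\phi$ over the $j$-skeleton of $K$. We integrate along the tower $S_4\to S_2\to S_1\to S_0$.
\begin{itemize}
\item The space $S_0\simeq F^{n_0}$ is connected. It contributes the first factor of \eqref{eq:norm}.
\item The fiber of $S_1\to S_0$ is equivalent to $(\Omega F)^{n_1}$. Its components are the lifts of the $h_{ij}$ modulo $\partial E_0$. Each contains one normalized lift and contributes the second factor.
\item Over a normalized lift, the fiber of $S_2\to S_1$ has contractible components. They are the lifts of the $e_{ijk}$ with prescribed boundary, modulo $\delta L_0$. Each contains one normalized lift.
\item The fibers of $S_4\to S_2$ are empty or contractible.
\end{itemize}
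So the integral over $S_4\simeq S(g,Y)$ equals \eqref{eq:norm}.
\end{proof}

\subsection{What remains open}\label{ss:limit}
The invariants of Lemmas \ref{lem:chi} and \ref{lem:lifts} depend only on the oriented homotopy type over $X$. Teichner \cite[Example 5.2.4]{Te1} found homotopy equivalent oriented 4-manifolds with finite fundamental group that are not stably diffeomorphic. So these categories cannot prove Theorem \ref{thm:detect}(1) without some hypothesis, even for trivial $\sigma$. Teichner's manifolds are distinguished by the field theories of \cite{RS}. We do not know whether a state sum $\HDR_\cC$ distinguishes them.

\section{Proof of Theorem \ref{thm:detect}}\label{sec:proof}

\noindent Stabilization preserves admissibility, and stably equivalent $\sigma$-manifolds are indistinguishable by Theorem \ref{thm:stable}. For the converse, fix admissible and indistinguishable $(W,g)$ and $(W',g')$. We may assume that $g$ and $g'$ are based maps.

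\subsection{Counting lifts}
Call a lift \emph{generating} if it is onto on $\pi_1$. The next lemma is an instance of the counting method of \cite{Lo,RS}.

\begin{lem}\label{lem:count}
Let $Y\to X$ be a finite fibration and let $z\in\HH_4(Y)$. Then $g$ has a generating lift sending $[W]$ to $z$ if and only if $g'$ has a generating lift sending $[W']$ to $z$.
\end{lem}

\begin{proof}
Choose a basepoint in the fiber $F$. Let $\mu_W(Y)$ be the integral of $f\mapsto f_*[W]$ over the space of based lifts of $g$, with values in the group algebra $\C[\HH_4(Y)]$. Let $\mu_W^{\mathrm{gen}}(Y)$ be the contribution of the generating lifts.

Evaluation at the basepoint is a fibration $S(g,Y)\to F$. So the integral over all lifts is $\mu_W(Y)$ multiplied by $|\pi_2F|/|\pi_1F|$. The classes $\alpha\in\HH^4(Y;\C^\times)$ give all the characters of $\HH_4(Y)$, and these separate the elements of the group algebra. Lemma \ref{lem:lifts} thus gives $\mu_W(Y)=\mu_{W'}(Y)$.

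Since $g$ is onto on $\pi_1$, the image $Q\subset\pi_1Y$ of a based lift maps onto $\pi_1X$. Let $p_Q\colon Y_Q\to Y$ be the corresponding based covering. Then $Y_Q\to X$ is a finite fibration, whose fiber is a connected covering of $F$ of degree $[\pi_1Y:Q]$. The based lifts to $Y$ with image $Q$ form the same space as the generating based lifts to $Y_Q$. Therefore
$$\mu_W(Y)=\sum_Q(p_Q)_*\,\mu_W^{\mathrm{gen}}(Y_Q),$$
where $Q$ runs over the subgroups that map onto $\pi_1X$, and only finitely many terms are nonzero. The same holds for $W'$. Induction on $|\pi_1F|$ gives $\mu^{\mathrm{gen}}_W(Y)=\mu^{\mathrm{gen}}_{W'}(Y)$. Every component has positive weight, so comparing the coefficients of $z$ proves the lemma.
\end{proof}

\subsection{Matching the normal 1-types}
From now on, $W\xrightarrow{f}Y\to X$ is the factorization of Section \ref{ss:type}. Let $G$ and $G'$ be the fundamental groups of the homotopy fibers of $g$ and $g'$. Then $Y\to X$ is a finite fibration with fiber $K(G,1)$.

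\begin{lem}\label{lem:2conn}
Every generating lift $f'\colon W'\to Y$ of $g'$ is 2-connected.
\end{lem}

\begin{proof}
The homotopy fiber of a lift $f'$ is also that of the induced map from the homotopy fiber of $g'$ to $K(G,1)$. So $f'$ is generating if and only if $G'\to G$ is onto, and it is 2-connected if and only if $G'\to G$ is bijective. Lemma \ref{lem:count}, applied to $f$, shows that a generating lift exists. Hence $|G'|\geqslant|G|$. Exchanging $W$ and $W'$ gives $|G'|=|G|$, so every surjection $G'\to G$ is bijective.
\end{proof}

For a finite family $\nu=(\nu_1,\dots,\nu_r)$ in $\HH^3(Y;\Z/2)$, let $Y_\nu$ be the homotopy fiber of $\nu\colon Y\to K(\Z/2,3)^r$.

\begin{lem}\label{lem:match}
Suppose that $f^*\nu_i=0$ for all $i$. Then there are a lift $\hat f\colon W\to Y_\nu$ of $f$ and a lift $\hat f'\colon W'\to Y_\nu$ of $g'$ such that:
\begin{enumerate}
\item $\hat f_*[W]=\hat f'_*[W']$;
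\item the projection $f'\colon W'\to Y$ of $\hat f'$ is 2-connected;
\item a class $x\in\HH^2(Y;\Z/2)$ satisfies $f^*x=w_2(W)$ if and only if $f'^*x=w_2(W')$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $Y^+=Y_\nu\times K(\HH_2(W;\Z/2),2)$. This is a finite fibration over $X$ with $\pi_1Y^+=\pi_1Y$. By hypothesis $f$ lifts to $Y_\nu$. Together with the tautological map to the second factor, this gives a generating lift $k\colon W\to Y^+$ that is onto on $\HH^2(-;\Z/2)$. Lemma \ref{lem:count} provides a generating lift $k'\colon W'\to Y^+$ with $k'_*[W']=k_*[W]=:z^+$. Let $\hat f$ and $\hat f'$ be the projections of $k$ and $k'$ to $Y_\nu$. Then (1) holds, and (2) follows from Lemma \ref{lem:2conn}.

By (2) and Lemma \ref{lem:chi}, the manifolds $W$ and $W'$ have isomorphic fundamental groups and equal Euler characteristics. So they have the same second Betti number $b$ modulo 2. The form $(x,y)\mapsto\langle xy,z^+\rangle$ on $\HH^2(Y^+;\Z/2)$ has rank $b$, because $k^*$ is onto. It is also pulled back from the intersection form of $W'$, so $k'^*$ is onto as well. By the Wu formula, each of the conditions $k^*x=w_2(W)$ and $k'^*x=w_2(W')$ is then equivalent to
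$$\langle xy+y^2,z^+\rangle=0\quad\text{for all }y\in\HH^2(Y^+;\Z/2).$$
This proves (3).
\end{proof}

\subsection{The odd case}
Apply Lemma \ref{lem:match} with the empty family. We obtain a 2-connected lift $f'\colon W'\to Y$ with $f'_*[W']=f_*[W]$. If $g$ is odd, then so is $g'$, by (3). The maps from $W$ and $W'$ to $BSO\times Y$ are then 2-connected. By Lemma \ref{lem:chi}, the two manifolds have the same class in $\Z\oplus\HH_4(Y)$ and the same Euler characteristic. They are stably equivalent by Lemma \ref{lem:kreck}.

The same argument applies to $W\#\C P^2$ and $W'\#\C P^2$, whatever the parity of $g$.

\subsection{The even case}
Suppose that $g$ is even. Let $w$ and $B$ be as in Section \ref{ss:type}, fix a $B$-structure $\fs$ over $f$, and set $z=f_*[W]$. There are finitely many homotopy classes of lifts of $g'$ to $Y$. Let $f'_1,\dots,f'_r$ represent those that are 2-connected, send $[W']$ to $z$, and pull $w$ back to $w_2(W')$. Lemma \ref{lem:match} shows that $r\geqslant1$.

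Choose a $B$-structure $\fs_i$ over each $f_i'$. The class
$$x_i=[W',f'_i,\fs_i]-[W,f,\fs]$$
lies in $\Phi_3$. Let $y_i\in\HH_3(Y;\Z/2)$ be a leading term of $x_i$, and set
$$J=\Img(d_2\colon E^2_{5,0}\to E^2_{3,1})+\{x\cap z\mid x\in\HH^1(Y;\Z/2)\}\ \subset\ \HH_3(Y;\Z/2).$$
The maps $f$ and $f_i'$ are bijective on $\HH^1(-;\Z/2)$. By Poincar\'e duality, the second summand of $J$ therefore equals both $f_*\HH_3(W;\Z/2)$ and $(f'_i)_*\HH_3(W';\Z/2)$.

We claim that $y_i\in J$ for some $i$. If not, choose for each $i$ a class $\nu_i\in\HH^3(Y;\Z/2)$ that vanishes on $J$ but not on $y_i$. Then $f^*\nu_i=0$, so Lemma \ref{lem:match} applies to $\nu=(\nu_1,\dots,\nu_r)$. After a homotopy, the resulting map $\hat f'$ covers one of the $f'_i$. Pull $B$ back to $Y_\nu$. By Lemma \ref{lem:match}(1), the class $[W',\hat f',\fs_i]-[W,\hat f,\fs]$ lies in the third filtration step over $Y_\nu$. It maps to $x_i$, so its leading term in $\HH_3(Y_\nu;\Z/2)$ maps to $y_i$ modulo the image of $d_2$. But $\nu_i$ vanishes on that image, and it pulls back to zero on $Y_\nu$. Hence $\langle\nu_i,y_i\rangle=0$, a contradiction.

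Take $i$ with $y_i\in J$. By Lemma \ref{lem:spin}, we can change $\fs_i$ so that $x_i\in\Phi_2$. By Lemma \ref{lem:chi}, $x_i$ then lies in $\Theta$.

We have shown that every member of $\mathcal W$ has a 2-connected $B$-structure, compatible with its map to $X$, whose class lies in the fixed coset $[W,f,\fs]+\Theta$. All members have the same Euler characteristic. By Lemma \ref{lem:kreck}, they form at most $|\Theta|$ stable equivalence classes. By Lemma \ref{lem:theta}, $|\Theta|\leqslant|\HH_2(\pi_1W;\Z/2)|$. Together with the odd case, this proves (1) and (2).

Finally, suppose that $g$ and $g'$ are onto on $\pi_2$. Each finite fibration used above is a covering of one to which $g$ or $g'$ lifts, so it is onto on $\pi_2$. All the categories used then satisfy \eqref{eq:axiom}.\qed

\begin{thebibliography}{FMP}

\bibitem[CG]{CG} J. G. Cabello and A. R. Garz\'on, \emph{Quillen's theory for algebraic models of $n$-types}, Extracta Math. 9 (1994).

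\bibitem[Ce]{Ce} M. Cellot, \emph{Graded-fusion 2-categories and quantum homotopy invariants of 4-manifolds}, arXiv:2608.20959.

\bibitem[Co]{Co} D. Conduch\'e, \emph{Modules crois\'es g\'en\'eralis\'es de longueur 2}, J. Pure Appl. Algebra 34 (1984).

\bibitem[CKY]{CKY} L. Crane, L. H. Kauffman and D. N. Yetter, \emph{State-sum invariants of 4-manifolds}, J. Knot Theory Ramifications 6 (1997).

\bibitem[DR]{DR} C. L. Douglas and D. J. Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[FMP]{FMP} J. Faria Martins and T. Porter, \emph{On Yetter's invariant and an extension of the Dijkgraaf--Witten invariant to categorical groups}, Theory Appl. Categ. 18 (2007).

\bibitem[FHK]{FHK} M. Fukuma, S. Hosono and H. Kawai, \emph{Lattice topological field theory in two dimensions}, Comm. Math. Phys. 161 (1994).

\bibitem[Go]{Go} R. E. Gompf, \emph{Stable diffeomorphism of compact 4-manifolds}, Topology Appl. 18 (1984).

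\bibitem[Ho]{Ho} G. H\"ohn, \emph{Exotic smooth structure detected by a four-dimensional state sum}, arXiv:2612.00066.

\bibitem[Ju]{Ju} B. Jur\v{c}o, \emph{Nonabelian bundle 2-gerbes}, Int. J. Geom. Methods Mod. Phys. 8 (2011).

\bibitem[Kr]{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem[LW]{LW} M. A. Levin and X.-G. Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B 71 (2005).

\bibitem[Li]{Li} W. B. R. Lickorish, \emph{Simplicial moves on complexes and manifolds}, Geom. Topol. Monogr. 2 (1999).

\bibitem[Lo]{Lo} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. 18 (1967).

\bibitem[Pa]{Pa} U. Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991).

\bibitem[Qu]{Qu} F. Quinn, \emph{Lectures on axiomatic topological quantum field theory}, IAS/Park City Math. Ser. 1, Amer. Math. Soc., 1995.

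\bibitem[Re]{Re} D. Reutter, \emph{Semisimple 4-dimensional topological field theories cannot detect exotic smooth structure}, J. Topol. 16 (2023); arXiv:2001.02288.

\bibitem[RS]{RS} D. Reutter and C. Schommer-Pries, \emph{Semisimple field theories detect stable diffeomorphism}, arXiv:2206.10031.

\bibitem[SV]{SV} K. S\"ozer and A. Virelizier, \emph{Monoidal categories graded by crossed modules and 3-dimensional HQFTs}, arXiv:2207.06534.

\bibitem[Te1]{Te1} P. Teichner, \emph{Topological four-manifolds with finite fundamental group}, Ph.D. thesis, Universit\"at Mainz, 1992.

\bibitem[Te2]{Te2} P. Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. 295 (1993).

\bibitem[Tu]{Tu} V. Turaev, \emph{Homotopy quantum field theory}, EMS Tracts in Mathematics 10, 2010.

\bibitem[TVi]{TVi} V. Turaev and A. Virelizier, \emph{On 3-dimensional homotopy quantum field theory, I}, Internat. J. Math. 23 (2012).

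\bibitem[TV]{TV} V. G. Turaev and O. Y. Viro, \emph{State sum invariants of 3-manifolds and quantum 6j-symbols}, Topology 31 (1992).

\bibitem[Wa]{Wa} K. Walker, \emph{A universal state sum}, arXiv:2104.02101.

\bibitem[WW]{WW} K. Walker and Z. Wang, \emph{(3+1)-TQFTs and topological insulators}, Front. Phys. 7 (2012).

\end{thebibliography}

\end{document}
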